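\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{Bochner's Theorem for Killing Tensors of Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
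We determine the dimensions in which Bochner's vanishing theorem for Killing
vector fields extends, under its original hypothesis on the Ricci curvature, to
symmetric tensors of every order. The known extensions require a sign on the
sectional curvature. We first prove that a closed manifold of dimension $n\ge3$
carrying a nonzero trace-free conformal Killing tensor of positive order
satisfies a sharp integral inequality for its Ricci and Weyl tensors, the same
for all orders. The proof rests on an energy identity for the logarithm of the
tensor, restricted to complex null vectors.

On three-manifolds, it follows that negative Ricci curvature excludes all such
tensors, and hence all nontrivial polynomial first integrals of the geodesic
flow. This fails in every higher dimension. We then resolve the borderline case:
on a closed three-manifold of nonpositive Ricci curvature, all Killing tensors
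and all trace-free conformal Killing tensors are parallel, unless the metric is
locally homothetic to a member of an explicit one-parameter family of
left-invariant metrics on $\mathrm{Sol}$ and $\widetilde{SL}_2(\R)$. For these
exceptional metrics we find all such tensors.
\end{abstract}

\tableofcontents

\section{Introduction}

We study Killing and conformal Killing tensors on a closed Riemannian manifold
$(M,g)$. A symmetric $m$-tensor field $u$ defines the function
$u(v)=u(v,\dots,v)$ on $TM$. With $X$ the geodesic vector field, $u$ is called
\emph{Killing} if $Xu=0$, and \emph{conformal Killing} if
\begin{equation}\label{eq:CK}
  Xu=|v|^2q
\end{equation}
for some symmetric tensor field $q$. Killing tensors are thus the homogeneous
polynomial first integrals of the geodesic flow. Since every multiple of $|v|^2$
solves \eqref{eq:CK}, one considers only trace-free conformal Killing tensors.
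Their absence is a standing hypothesis in parts of tensor tomography, see
\cite{PSU}. The problem addressed here is to decide which curvature conditions
rule them out for all orders $m\ge1$ at once.

For $m=1$ the answer is classical. By the theorems of Bochner and Yano
\cite{Bochner,YB}, conformal Killing fields are parallel if $\Ric\le0$ and
vanish if $\Ric<0$; see \cite{HTW} for recent refinements. On surfaces all
orders are understood, and negative total curvature excludes them
\cite{Kolokoltsov}. In higher dimensions, the topological obstructions of
Taimanov \cite{Taimanov} concern complete families of integrals, while Kruglikov
and Matveev \cite{KM} show that a Baire generic metric has no nontrivial Killing
tensor.

For a single tensor of higher order on a given manifold, the closest earlier
result is due to Dairbekov and Sharafutdinov \cite[Theorem 1.6]{DS}, with
another proof in \cite[Proposition 6.6]{HMS}. It states that Killing tensors and
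trace-free conformal Killing tensors are parallel if the \emph{sectional}
curvature is nonpositive, and trivial if it is moreover negative at one point.
As the authors of \cite{DS} point out, this hypothesis is stronger than
Bochner's. Paternain, Salo and Uhlmann \cite{PSU} extend the vanishing statement
to rank one manifolds of nonpositive curvature. Among their open questions, they
ask whether Anosov manifolds of dimension at least three are free of conformal
Killing tensors, and whether more general conditions for this can be found. The
Weitzenb\"ock formula cannot reach the Ricci hypothesis, even in dimension
three. For a $2$-tensor with eigenvalues $(1,-1,0)$ its curvature term is a
positive multiple of $4K_{12}+K_{13}+K_{23}$, where $K_{ij}$ are sectional
curvatures, and this can be positive when $\Ric<0$. We go beyond these results
in two ways.

\medskip
$\bullet$ First, we give an obstruction that holds in every dimension $n\ge3$
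and asks only for the sign of one integral (Theorem~\ref{thm:general}). When the
Weyl tensor vanishes, the integrand is the largest Ricci eigenvalue. In
particular Bochner's hypothesis $\Ric<0$ suffices for all orders in dimension
three (Theorem~\ref{thm:negative}). It does not suffice in any higher dimension
(Proposition~\ref{prop:sharp}). Since every closed three-manifold has metrics of
negative Ricci curvature, the new condition carries no topological restriction
there.

\medskip
$\bullet$ Second, we classify the closed three-manifolds with $\Ric\le0$ that
carry a non-parallel Killing or trace-free conformal Killing tensor
(Theorem~\ref{thm:rigidity}). The literal analogue of Bochner's theorem is false
here, and the exceptions are locally homogeneous. One of them is
$\mathrm{Sol}$, whose quadratic integral appears in the integrable examples of
Bolsinov and Taimanov \cite{BT}.

\medskip
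The main step is to estimate $\log|u|^2$, rather than $|u|^2$, on complex null
vectors. This concentrates the energy identity on the zeros of $u$, where the
curvature term takes a different form. Several ingredients are known. Our
operators are frame bundle analogues of those of Guillemin and Kazhdan \cite{GK}
(see \cite{CLMS} for Pestov identities on the frame bundle), and in dimension
three they describe LeBrun's twistor CR manifold \cite{LeBrun}. The regularized
logarithm is the usual device behind the Poincar\'e--Lelong formula. In
dimension three the zeros of $u$ correspond to its Maxwell--Sylvester axes
\cite{Sylvester}, which are shear-free, as are the principal directions of a
Killing spinor \cite{WP}. For one smooth unit vector field there is a classical
integral formula relating its shear to the Ricci curvature
\cite{Ranjan,Walczak}. The axes, however, are multivalued and may branch or
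degenerate. Our identity requires no information on the set where this happens.

We do not settle the Anosov question of \cite{PSU} in general. We answer it for
three-manifolds with $\Ric\le0$ (Corollary~\ref{cor:threefolds}) and for all
manifolds covered by Theorem~\ref{thm:general}. The equality case of
Theorem~\ref{thm:general} in dimensions $n\ge4$ is also left open.

\section{Statement of the main results}

Throughout, $(M,g)$ is a smooth, closed, connected Riemannian manifold of
dimension $n\ge3$, not necessarily orientable. Tensor fields are real and
smooth. They are extended complex multilinearly to complex vectors, as is the
metric $g=\ip{\cdot}{\cdot}$. We write
$R(a,b)=\nabla^2_{a,b}-\nabla^2_{b,a}$ and $R(a,b,c,d)=\ip{R(a,b)c}{d}$, so that
$R(a,b,b,a)$ is the sectional curvature for orthonormal $a,b$. The Weyl tensor
is denoted by $W$.

\subsection{Results in arbitrary dimension}

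Call a pair $(v,w)$ of complex tangent vectors at $x$ \emph{adapted} if
$v=e_1+ie_2$ with $e_1,e_2$ real and orthonormal, and $w$ is orthogonal to
$e_1,e_2$ with $\ip{w}{\bar w}=1$. Taking maxima over adapted pairs at $x$,
define the continuous real functions
\begin{equation}\label{eq:kappa}
 \kappa(x)=\max\Big(\Ric(w,\bar w)+\frac{n-1}{2}\,W(v,w,\bar w,\bar v)\Big),
 \qquad
 \kappa'(x)=\max R(v,w,\bar w,\bar v).
\end{equation}
If $W=0$, then $\kappa$ is the largest eigenvalue $\Ric_{\max}$ of the Ricci
tensor.

\begin{theorem}[Integral obstruction]\label{thm:general}
If $(M,g)$ carries a nonzero trace-free conformal Killing tensor of some order
$m\ge1$, then
\[
 \int_M\kappa\,dV_g\ge0\qquad\text{and}\qquad\int_M\kappa'\,dV_g\ge0 .
\]
\end{theorem}

\begin{remark}
The hypothesis is conformally invariant \cite[Section 1]{DS}, so both
inequalities hold for every metric conformal to $g$. The expression defining
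$\kappa'$ is the one that measures the isotropic curvature of $M\times\R$, see
\cite{Brendle}. For $n\ge4$, Theorem~\ref{thm:general} complements
\cite[Theorem 1.6]{DS}; we do not claim that it contains it.
\end{remark}

\begin{corollary}[First integrals]\label{cor:integrals}
Suppose that $\int_M\kappa\,dV_g<0$ or $\int_M\kappa'\,dV_g<0$.
\begin{enumerate}[(a)]
\item Every Killing tensor is a constant multiple of a power of $g$.
\item Every smooth first integral of the geodesic flow on $TM$ that is
real-analytic on each fiber is a function of $|v|$.
\item For any potential $V$ and any skew-symmetric endomorphism field $B$, every
first integral of $\nabla_t\dot x=-\nabla V+B\dot x$ that is polynomial in the
velocity is a polynomial in the energy $\frac12|\dot x|^2+V$.
\end{enumerate}
\end{corollary}

The Weyl term in \eqref{eq:kappa} cannot be removed or reduced.

\begin{proposition}[Sharpness]\label{prop:sharp}
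Let $n\ge4$.
\begin{enumerate}[(a)]
\item There is a closed $n$-manifold with $\Ric=-g$ and $\kappa=\kappa'=0$ that
carries a nonzero trace-free Killing $2$-tensor. Hence
Theorem~\ref{thm:general} fails if $\frac{n-1}{2}$ is replaced by a smaller
nonnegative constant.
\item There is a closed $n$-manifold with $\Ric<0$ that carries non-parallel
Killing tensors and non-parallel trace-free conformal Killing tensors of every
positive even order.
\end{enumerate}
\end{proposition}

\subsection{Results on three-manifolds}

For $n=3$ the Weyl tensor vanishes identically, so the following is a special
case of Theorem~\ref{thm:general} and Corollary~\ref{cor:integrals}.

\begin{theorem}[Negative Ricci curvature]\label{thm:negative}
Let $n=3$ and suppose that $\int_M\Ric_{\max}dV_g<0$. This holds for instance
if $\Ric\le0$ everywhere and $\Ric<0$ at one point. Then there is no nonzero
trace-free conformal Killing tensor of positive order, and every Killing tensor
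is a constant multiple of a power of $g$.
\end{theorem}

\paragraph{The model spaces.}
For $\tau\in[0,1)$, let $G_\tau$ be the simply connected Lie group with a frame
$E,Y_+,Y_-$ of left-invariant vector fields such that
\begin{equation}\label{eq:brackets}
 [E,Y_\pm]=\pm Y_\pm,\qquad [Y_+,Y_-]=2\tau E .
\end{equation}
Give it the left-invariant metric for which these three fields have unit length,
$E\perp Y_\pm$ and $\ip{Y_+}{Y_-}=\tau$. Then $G_0$ is $\mathrm{Sol}$, and for
$\tau>0$ the group is $\widetilde{SL}_2(\R)$. Each $G_\tau$ therefore has
compact quotients. Its Ricci eigenvalues are $0,0,-2$, a signature that appears
in Milnor's list \cite{Milnor}. The quadratic form
\[
 \Phi(aE+b_+Y_++b_-Y_-)=b_+b_-
\]
is a Killing tensor, and the metric determines it up to sign
(Lemma~\ref{lem:model}).

\begin{theorem}[Nonpositive Ricci curvature]\label{thm:rigidity}
Let $n=3$ and $\Ric\le0$. Exactly one of the following holds.
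\begin{enumerate}[(a)]
\item Every Killing tensor and every trace-free conformal Killing tensor is
parallel.
\item A constant multiple of $g$ is locally isometric to $G_\tau$ for some
$\tau\in[0,1)$.
\end{enumerate}
In case (b), the Killing tensors are the tensor fields on $M$ that are locally
polynomials in $g$ and $\Phi$ with constant coefficients. The trace-free
conformal Killing tensors are the tensor fields on $M$ that are locally constant
multiples of the trace-free part of a power of $\Phi$.
\end{theorem}

\begin{corollary}\label{cor:threefolds}
Let $M$ be a closed three-manifold.
\begin{enumerate}[(a)]
\item The conclusions of Theorem~\ref{thm:negative} and
Corollary~\ref{cor:integrals} hold for a $C^2$-open and $C^0$-dense set of
metrics on $M$.
\item If $\Ric\le0$ and the geodesic flow has a dense orbit in the unit sphere
bundle, for instance if it is Anosov, then there is no nonzero trace-free
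conformal Killing tensor of positive order.
\end{enumerate}
\end{corollary}

In part (a) one open set serves for all orders, whereas the open sets in
\cite[Theorem 1]{KM} depend on the order.

\paragraph{Outline.}
Section~\ref{sec:general} contains the arguments valid in all dimensions. We set
up the frame bundle calculus in Section~\ref{sec:frames}, prove
Theorem~\ref{thm:general} in Section~\ref{sec:identity}, and prove
Corollary~\ref{cor:integrals} and Proposition~\ref{prop:sharp} in
Section~\ref{sec:consequences}. Section~\ref{sec:three} is devoted to
Theorem~\ref{thm:rigidity} and Corollary~\ref{cor:threefolds}.
Appendix~\ref{app} recalls two elementary facts, on multipoles and on Killing
tensors of flat space.

\section{Proofs in arbitrary dimension}\label{sec:general}

\subsection{Preliminaries}\label{sec:frames}

\subsubsection{Null vectors}

A complex vector $v$ is \emph{null} if $\ip vv=0$. The nonzero null vectors are
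the positive multiples of the vectors $e_1+ie_2$ with $e_1,e_2$ orthonormal.
Since $n\ge3$, the polynomial $\ip vv$ is irreducible, so a polynomial vanishes
on all null vectors exactly when it is divisible by $\ip vv$. Every symmetric
tensor $f$ is congruent modulo $\ip vv$ to a unique trace-free tensor $f_0$ of
the same order. Thus a trace-free tensor is determined by its values on null
vectors. Moreover $Xf(v)=(\nabla_vf)(v)$ and $X|v|^2=0$. Hence $f$ is conformal
Killing if and only if $f_0$ is, and this is equivalent to
\begin{equation}\label{eq:null}
 (\nabla_vf)(v)=0\qquad\text{for all null } v .
\end{equation}

We use the following result \cite[Theorem 1.1]{DS}: on a connected manifold of
dimension at least three, a trace-free conformal Killing tensor that vanishes to
infinite order at one point vanishes identically. At a density point of its zero
set, a smooth tensor field vanishes to infinite order. So the zero set of a
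nonzero trace-free conformal Killing tensor has measure zero.

\subsubsection{Vector fields on the frame bundle}

Let $OM$ be the bundle of orthonormal frames $(e_1,\dots,e_n)$. It carries the
measure $d\sigma$ obtained from $dV_g$ and the Haar probability measure on the
fibers $O_xM$. Let $H_i$ be the horizontal lift of $e_i$, so that
\[
 H_i\big[T(e_j,\dots,e_k)\big]=(\nabla_{e_i}T)(e_j,\dots,e_k)
\]
for every tensor field $T$. Let $V_{ij}$ be the vertical field with
$V_{ij}e_i=e_j$ and $V_{ij}e_j=-e_i$ that fixes the other frame vectors. It acts
on the components of a tensor by the Leibniz rule. The fields $H_i$ and $V_{ij}$
preserve $d\sigma$, and the $V_{ij}$ preserve the Haar measure of each fiber.

From now on the indices $a,b$ range over $3,\dots,n$. On $OM$ we put
\[
 v=e_1+ie_2,\qquad \eta=H_1+iH_2,\qquad Z_a=\tfrac12(V_{1a}-iV_{2a}).
\]
These definitions give $Z_av=e_a$ and
\begin{equation}\label{eq:rules}
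 \bar Z_av=0,\qquad \bar Z_a\bar v=e_a,\qquad
 \bar Z_ae_b=-\tfrac12\delta_{ab}\,v .
\end{equation}
We also set
\[
 K=R(e_1,e_2,e_2,e_1),\qquad C_a=R(v,\bar v,v,e_a).
\]

Fix a nonzero trace-free conformal Killing tensor $u$ of order $m\ge1$, and
define functions on $OM$ by
\[
 P=u(v),\qquad P_a=Z_aP=m\,u(e_a,v,\dots,v).
\]

\begin{lemma}\label{lem:P}
The function $P$ is nonzero almost everywhere, and
\begin{equation}\label{eq:P}
 \eta P=0,\qquad \bar Z_aP=0,\qquad
 \bar Z_bP_a=-\frac m2\delta_{ab}P,\qquad
 \eta\bar\eta P=-2mKP-\sum_aC_aP_a .
\end{equation}
\end{lemma}

\begin{proof}
We have $u_x\ne0$ for almost every $x$. For such $x$, the function $P$ is
real-analytic on $O_xM$. It does not vanish identically on either component of
$O_xM$, because $n\ge3$ and so each component contains frames with any
prescribed $(e_1,e_2)$. This proves the first claim.

The first identity is \eqref{eq:null}, and the next two follow from
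\eqref{eq:rules}. Since $\bar\eta\eta P=0$, the Ricci identity gives
\[
 \eta\bar\eta P=\big((\nabla^2_{v,\bar v}-\nabla^2_{\bar v,v})u\big)(v)
 =-m\,u\big(R(v,\bar v)v,v,\dots,v\big).
\]
Now $\ip{R(v,\bar v)v}{v}=0$, $\ip{R(v,\bar v)v}{\bar v}=4K$ and
$\ip v{\bar v}=2$. Hence $R(v,\bar v)v=2Kv+\sum_aC_ae_a$, which gives the last
identity.
\end{proof}

\subsection{A logarithmic energy identity: proof of Theorem~\ref{thm:general}}
\label{sec:identity}

The terms $C_a$ in \eqref{eq:P} have no sign, and we will write them as vertical
divergences. Call a smooth Hermitian matrix function $\beta=(\beta_{ab})$ on
$OM$ \emph{admissible} if
\begin{equation}\label{eq:admissible}
 \sum_b\bar Z_b\beta_{ab}=-C_a\qquad\text{and}\qquad
 \int_{O_xM}(\tr\beta-4K)=0\quad\text{for all }x\in M .
\end{equation}

\begin{lemma}\label{lem:beta}
The following matrices are admissible:
\[
 \beta_{ab}=\frac{4}{(n-1)(n-2)}
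 \Big(\Ric(e_a,e_b)+\frac{n-1}{2}W(v,e_a,e_b,\bar v)\Big),\qquad
 \beta'_{ab}=\frac{2}{n-2}R(v,e_a,e_b,\bar v).
\]
\end{lemma}

\begin{proof}
Let $T$ be $R$ or $W$. By the curvature symmetries, the matrix
$T(v,e_a,e_b,\bar v)$ is Hermitian. Apply $\bar Z_b$ to it and use
\eqref{eq:rules}. Differentiating $e_a$ or $\bar v$ produces a repeated vector in
a skew-symmetric pair of slots, so only the slot $e_b$ contributes. Summing over
the $n-2$ values of $b$,
\begin{equation}\label{eq:divT}
 \sum_b\bar Z_b\,T(v,e_a,e_b,\bar v)=-\frac{n-2}{2}\,T(v,\bar v,v,e_a).
\end{equation}
In the same way, now with contributions from both slots,
\begin{equation}\label{eq:divRic}
 \sum_b\bar Z_b\Ric(e_a,e_b)=-\frac{n-1}{2}\Ric(v,e_a).
\end{equation}
Equation \eqref{eq:divT} with $T=R$ is the first condition in
\eqref{eq:admissible} for $\beta'$. To treat $\beta$, recall that with
$S=\frac1{n-2}\big(\Ric-\frac{\Scal}{2(n-1)}g\big)$ one has
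\begin{equation}\label{eq:Schouten}
 (R-W)(p,q,r,s)=S(p,s)\ip qr+S(q,r)\ip ps-S(p,r)\ip qs-S(q,s)\ip pr .
\end{equation}
Therefore $C_a=W(v,\bar v,v,e_a)+\frac2{n-2}\Ric(v,e_a)$. The first condition
for $\beta$ follows from this, \eqref{eq:divT} with $T=W$, and
\eqref{eq:divRic}.

For the second condition, note that
$T(v,e_a,e_a,\bar v)=T(e_1,e_a,e_a,e_1)+T(e_2,e_a,e_a,e_2)$. For $i\ne j$, the
fiber averages of $R(e_i,e_j,e_j,e_i)$, $W(e_i,e_j,e_j,e_i)$ and
$\Ric(e_j,e_j)$ are $\frac{\Scal}{n(n-1)}$, $0$ and $\frac{\Scal}{n}$
respectively. So $\tr\beta$, $\tr\beta'$ and $4K$ all have fiber average
$\frac{4\Scal}{n(n-1)}$.
\end{proof}

For $\eps>0$, define the weight
\[
 \omega_\eps=\frac{\eps}{(|P|^2+\eps)^2}.
\]

\begin{proposition}\label{prop:identity}
For every admissible $\beta$ and every continuous function $h$ on $M$,
\begin{align}
 \lim_{\eps\to0}\int_{OM}\omega_\eps
 \Big(|\bar\eta P|^2-\sum_{a,b}\beta_{ab}P_a\overline{P_b}\Big)d\sigma&=0,
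 \label{eq:main}\\
 \lim_{\eps\to0}\int_{OM}h\,\omega_\eps\sum_a|P_a|^2\,d\sigma
 &=\frac{m(n-2)}{2}\int_Mh\,dV_g .\label{eq:mass}
\end{align}
\end{proposition}

\begin{proof}
Put $\psi=\log(|P|^2+\eps)$ and $\chi_\eps=|P|^2/(|P|^2+\eps)$. By
Lemma~\ref{lem:P} we have $\bar\eta\bar P=0$ and $Z_a\bar P=0$, so
\[
 \bar\eta\psi=\frac{\bar P\,\bar\eta P}{|P|^2+\eps},\qquad
 Z_a\psi=\frac{\bar P\,P_a}{|P|^2+\eps}.
\]
If $D$ is one of the fields $\eta,\bar Z_b$, then $DP=0$, and hence
$D\big(\bar P/(|P|^2+\eps)\big)=\omega_\eps D\bar P$. Differentiating once more
and using \eqref{eq:P}, we obtain
\begin{align}
 \eta\bar\eta\psi&=\omega_\eps|\bar\eta P|^2-2mK\chi_\eps-\sum_aC_aZ_a\psi,
 \label{eq:horizontal}\\
 \bar Z_bZ_a\psi&=\omega_\eps P_a\overline{P_b}-\frac m2\delta_{ab}\chi_\eps .
 \label{eq:vertical}
\end{align}
The left side of \eqref{eq:horizontal} integrates to zero over $OM$. For the
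last term we use \eqref{eq:admissible}, integrate by parts, and apply
\eqref{eq:vertical}:
\[
 \int_{OM}\sum_aC_aZ_a\psi\,d\sigma
 =\int_{OM}\sum_{a,b}\beta_{ab}\bar Z_bZ_a\psi\,d\sigma
 =\int_{OM}\Big(\omega_\eps\sum_{a,b}\beta_{ab}P_a\overline{P_b}
   -\frac m2\chi_\eps\tr\beta\Big)d\sigma .
\]
This yields the exact identity
\[
 \int_{OM}\omega_\eps
 \Big(|\bar\eta P|^2-\sum_{a,b}\beta_{ab}P_a\overline{P_b}\Big)d\sigma
 =\frac m2\int_{OM}(4K-\tr\beta)\,\chi_\eps\,d\sigma .
\]
We have $0\le\chi_\eps\le1$, and $\chi_\eps\to1$ almost everywhere by
Lemma~\ref{lem:P}. By dominated convergence and \eqref{eq:admissible}, the right
side tends to zero. This proves \eqref{eq:main}.

Next, take the trace of \eqref{eq:vertical}, multiply by $h$ and integrate. The
left side integrates to zero on each fiber. So the integral in \eqref{eq:mass}
equals $\frac{m(n-2)}2\int_{OM}h\chi_\eps\,d\sigma$, which has the stated limit.
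\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take the matrix $\beta$ of Lemma~\ref{lem:beta}. The vector $w=\sum_aP_ae_a$ is
orthogonal to $e_1,e_2$, so \eqref{eq:kappa} gives
\[
 \sum_{a,b}\beta_{ab}P_a\overline{P_b}\le
 \frac{4\kappa}{(n-1)(n-2)}\sum_a|P_a|^2 .
\]
Combining this with \eqref{eq:main} and with \eqref{eq:mass} for $h=\kappa$, we
find
\[
 0\le\limsup_{\eps\to0}\int_{OM}\omega_\eps|\bar\eta P|^2d\sigma
 \le\frac{2m}{n-1}\int_M\kappa\,dV_g .
\]
The same argument with $\beta'$ gives $0\le m\int_M\kappa'\,dV_g$.
\end{proof}

\subsection{Consequences and examples: proofs of Corollary~\ref{cor:integrals}
and Proposition~\ref{prop:sharp}}\label{sec:consequences}

\begin{proof}[Proof of Corollary~\ref{cor:integrals}]
(a) Killing tensors of order zero are constants. If $f$ is Killing of order
$m\ge1$, then $f_0$ is conformal Killing, and it vanishes by
Theorem~\ref{thm:general}. So $f=0$ if $m=1$, and otherwise $f=|v|^2f'$ with
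$f'$ Killing of order $m-2$. The claim follows by induction.

(b) The field $X$ raises the degree of homogeneity in $v$ by one. Hence each
homogeneous term in the Taylor series of the integral along the zero section is
a Killing tensor. By (a), the series is $\sum_kc_k|v|^{2k}$ with constants
$c_k$. The restrictions of the integral to the lines $t\mapsto tv$, $|v|=1$, are
therefore analytic functions with one and the same germ at $t=0$, so they
coincide.

(c) The generator of the motion differs from $X$ by terms that do not raise the
degree in $v$. So the top homogeneous part of a polynomial integral is Killing,
and by (a) it equals $c|v|^{2k}$. Subtract $c(|v|^2+2V)^k$ and argue by
induction on the degree.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $(M_1,g_1)$ and $(M_2,g_2)$ be closed manifolds of constant negative
curvature and dimensions $2$ and $n-2$, scaled so that $\Ric_{g_i}=-g_i$. Let
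$M=M_1\times M_2$.

(a) Take $g=g_1+g_2$. The trace-free part of $g_2$ is parallel and nonzero.
Since $\Ric=-g$, equation \eqref{eq:Schouten} gives
$R(v,w,\bar w,\bar v)=W(v,w,\bar w,\bar v)-\frac2{n-1}$ for adapted pairs, and
thus $\kappa=\frac{n-1}2\kappa'$. The curvature operator of $g$ is nonpositive,
so $\kappa'\le0$. Taking $v$ tangent to $M_1$ and $w$ tangent to $M_2$ shows
that $\kappa'=0$. Replacing $\frac{n-1}2$ by $c\in[0,\frac{n-1}2)$ in
\eqref{eq:kappa} would give the negative constant $-1+\frac{2c}{n-1}$.

(b) Take $g=g_1+\phi^2g_2$, with $\phi$ a nonconstant function on $M_1$ so close
to $1$ in $C^2$ that $\Ric<0$. The Hamiltonian of the geodesic flow is
$\frac12(|p_1|^2_{g_1}+\phi^{-2}|p_2|^2_{g_2})$, and it Poisson commutes with
$|p_2|_{g_2}^2$. In terms of velocities, this integral is
$f=\phi^2\ip{\pi v}{\pi v}$, where $\pi$ is the orthogonal projection onto
$TM_2$. For $k\ge1$, the Killing tensor $f^k$ does not vanish identically on
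null vectors. Hence $|(f^k)_0|=c_k\phi^{2k}$ with a constant $c_k>0$. This norm
is not constant, so neither $(f^k)_0$ nor $f^k$ is parallel.
\end{proof}

\section{Proofs on three-manifolds}\label{sec:three}

\subsection{Preliminaries}

We first compute the geometry of the model spaces.

\begin{lemma}\label{lem:model}
The curvature operator of $G_\tau$ has eigenvalues $-1,-1,1$, and
$\Ric=-2E^\flat\otimes E^\flat$. The tensor $\Phi$ is Killing, it is preserved
up to sign by local isometries, and $\Phi^2$ is not parallel.
\end{lemma}

\begin{proof}
For $Y\in\{Y_+,Y_-\}$, the formulas
\begin{equation}\label{eq:connection}
 \nabla_EE=\nabla_EY=0,\qquad \nabla_{Y_\pm}E=\mp Y_\pm,\qquad
 \nabla_{Y_\pm}Y=\pm\ip{Y_\pm}{Y}E
\end{equation}
define a metric connection, which is torsion-free by \eqref{eq:brackets}. They
give
\[
 R(Y,E)E=-Y,\qquad R(Y_+,Y_-)E=0,\qquad
 R(Y_+,Y_-)Y=\ip{Y_-}{Y}Y_+-\ip{Y_+}{Y}Y_- ,
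\]
and the curvature statements follow. Along a geodesic with velocity
$aE+b_+Y_++b_-Y_-$, \eqref{eq:connection} gives $\dot b_\pm=\pm ab_\pm$, so
$b_+b_-$ is constant. The Ricci tensor determines $E$ up to sign, and the
$Y_\pm$ are the unit eigenvectors of $\nabla E$ in $E^\perp$. So the metric
determines $\Phi$ up to sign. Finally, if $\Phi^2$ were parallel, then so would
be the line $\R E$, which is the kernel of $\Phi$. This contradicts
\eqref{eq:connection}.
\end{proof}

For the rest of this section, $n=3$ and $\Ric\le0$, and $u$ is a nonzero
trace-free conformal Killing tensor of order $m\ge1$. In this dimension
Lemma~\ref{lem:beta} gives $\beta_{33}=2\Ric(e_3,e_3)\le0$. Thus \eqref{eq:main}
becomes a statement about a sum of nonnegative terms:
\begin{equation}\label{eq:main3}
 \lim_{\eps\to0}\int_{OM}\omega_\eps
 \Big(|\bar\eta P|^2+2\,|\Ric(e_3,e_3)|\,|P_3|^2\Big)d\sigma=0 .
\end{equation}

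By Lemma~\ref{lem:multipole}, at each point where $u\ne0$ we have $u=F_0$ for a
unique product
\begin{equation}\label{eq:F}
 F(v)=\mu\prod_j\ip{\nu_j}{v}^{m_j},
\end{equation}
where $\mu$ is real and nonzero, $m_j\ge1$, and the real unit vectors $\nu_j$
span distinct lines. We call these lines the \emph{axes} of $u$. Let $r\ge1$ be
the largest number of axes at a point of $M$, and let $\U$ be the set of points
with exactly $r$ axes. By the same lemma $\U$ is open. Near each of its points
the $m_j$ are constant, and $\mu,\nu_1,\dots,\nu_r$ can be chosen smooth. We do
not assume that $\U$ is dense.

\subsection{The axes of a conformal Killing tensor}

\begin{proposition}\label{prop:axes}
Put $A_j=\nabla_{\nu_j}\nu_j$. On $\U$, for all $j$ and all tangent vectors $w$,
\begin{equation}\label{eq:axes}
 \Ric(\nu_j,w)=0,\qquad \nabla_w\nu_j=\ip{\nu_j}{w}A_j,\qquad
 \nabla\log|\mu|=-\sum_jm_jA_j .
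\end{equation}
Moreover, $F$ is a Killing tensor on $\U$.
\end{proposition}

\begin{proof}
Fix $j$, and write $\nu=\nu_j$, $k=m_j$ and $\ell=\ip{\nu}{v}$. Let $e^0$ be a
frame over a point of $\U$ with $e_3=\nu$. Near $e^0$ we have $P=\ell^kQ$ with
$Q$ smooth and nonvanishing. Also
\[
 \eta\ell=\ip{\nabla_v\nu}{v},\qquad
 \bar\eta\ell=\ip{\nabla_{\bar v}\nu}{v},\qquad
 Z_3\ell=\ip{\nu}{e_3},\qquad \bar Z_3\ell=0 .
\]
At $e^0$ we have $\ell=0$ and $Z_3\ell=1$, so $\ell$ is a submersion to $\C$
near $e^0$. Dividing $\eta P=0$ by $\ell^{k-1}$ gives
$kQ\,\eta\ell+\ell\,\eta Q=0$ where $\ell\neq0$, and by continuity also at
$e^0$. Thus
\begin{equation}\label{eq:shear}
 \ip{\nabla_v\nu}{v}=0\quad\text{at }e^0 .
\end{equation}

Suppose that $\ip{\nabla_{\bar v}\nu}{v}\ne0$ or $\Ric(\nu,\nu)\ne0$ at $e^0$.
We have
\[
 \bar\eta P=\ell^{k-1}(kQ\,\bar\eta\ell+\ell\,\bar\eta Q),\qquad
 P_3=\ell^{k-1}(kQ\,Z_3\ell+\ell\,Z_3Q).
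\]
So on a fixed neighborhood of $e^0$, the integrand in \eqref{eq:main3} is at
least $c\,\eps|\ell|^{2k-2}(|\ell|^{2k}+\eps)^{-2}$, with $c>0$ independent of
$\eps$. Use the real and imaginary parts of $\ell$ as two of the coordinates near
$e^0$. The integral in \eqref{eq:main3} is then bounded below, for some fixed
$\delta>0$, by a positive constant times
\[
 \int_{|z|<\delta}\frac{\eps|z|^{2k-2}}{(|z|^{2k}+\eps)^2}\,dA(z)
 =\frac{\pi}{k}\,\frac{\delta^{2k}}{\delta^{2k}+\eps}.
\]
This does not tend to zero, a contradiction.

Hence $\Ric(\nu,\nu)=0$, and $\nu$ lies in the kernel of the semidefinite form
$\Ric$. Also $\ip{\nabla_{\bar v}\nu}{v}=0$ at $e^0$. Together with
\eqref{eq:shear}, this gives $\ip{\nabla_{e_i}\nu}{e_1+ie_2}=0$ for $i=1,2$.
Since $\nu$ is real and of unit length, $\nabla_{e_1}\nu=\nabla_{e_2}\nu=0$.
This proves the first two identities in \eqref{eq:axes}.

The second identity and \eqref{eq:F} give
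\[
 XF(v)=F(v)\,\Big\langle\nabla\log|\mu|+\sum_jm_jA_j,\ v\Big\rangle .
\]
As $F_0=u$, the left side is divisible by the irreducible polynomial $\ip vv$,
which does not divide $F$. So it divides the linear factor on the right, and
that factor is zero. This proves the third identity and $XF=0$.
\end{proof}

\subsection{Classification: proofs of Theorem~\ref{thm:rigidity} and
Corollary~\ref{cor:threefolds}}

We distinguish three cases, according to the number of axes and the curvature on
$\U$.

\subsubsection{One axis}

\begin{lemma}\label{lem:one}
If $r=1$, then $u$ is parallel, and there is a parallel unit vector field near
each point of $M$.
\end{lemma}

\begin{proof}
Here $\U=\{u\ne0\}$. Locally on $\U$ put $\xi=|\mu|^{1/m}\nu_1$. By
\eqref{eq:axes},
\[
 \nabla_w\xi=|\mu|^{1/m}\big(\ip{\nu_1}{w}A_1-\ip{A_1}{w}\nu_1\big).
\]
So $\xi$ is a Killing field, and $\Ric(\xi,\xi)=0$. Bochner's formula gives
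$\frac12\Delta|\xi|^2=|\nabla\xi|^2$, where $\Delta=\dv\nabla$. The function
$|\xi|^2$ is a positive constant times $|u|^{2/m}$. Thus $|u|^{2/m}$ is
continuous on $M$, subharmonic on $\U$, and zero outside $\U$. By the strong
maximum principle, the set where it attains its maximum is open and closed. So
it is constant, $\U=M$ and $\nabla\xi=0$. Since $u$ is the trace-free part of
$\pm\ip{\xi}{v}^m$, it is parallel.
\end{proof}

\subsubsection{Vanishing curvature}

\begin{lemma}\label{lem:flatcase}
If $\Ric=0$ on $\U$, then $M$ is flat and $u$ is parallel.
\end{lemma}

\begin{proof}
The metric is flat on $\U$, because $n=3$. Let $\gamma:\R\to M$ be a geodesic
with $\gamma(0)\in\U$, and let $\phi(t)$ be the tensor $u_{\gamma(t)}$ written in
a parallel orthonormal frame. By Lemma~\ref{lem:multipole}(b), there is a
polynomial $D$ such that $\gamma(t)\in\U$ if and only if $D(\phi(t))\ne0$. On
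$\U$ the tensor $F$ is Killing and $u=F_0$. Lemma~\ref{lem:flat} therefore gives
\begin{equation}\label{eq:poly}
 \phi^{(m+1)}(t)=0\qquad\text{whenever }D(\phi(t))\ne0 .
\end{equation}
In particular $\phi$ agrees near $0$ with a polynomial curve $q$, and $D\circ q$
is a nonzero polynomial.

Let $I$ be the largest interval containing $0$ on which $\phi=q$, and suppose
that $I$ has a finite endpoint $T$. Then $\phi-q$ vanishes to infinite order at
$T$. So $D\circ\phi$ has a nonzero Taylor series at $T$, and it has no zeros in
a punctured neighborhood of $T$. By \eqref{eq:poly} and continuity,
$\phi^{(m+1)}=0$ near $T$. Hence $\phi=q$ near $T$, a contradiction.

Thus $\phi=q$ on $\R$. Since $M$ is compact, $\phi$ is bounded, and so it is
constant. In particular $\gamma(\R)\subset\U$. Every point of $M$ lies on such a
geodesic, so $\U=M$. It follows that $M$ is flat and that $u$ is parallel along
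all geodesics.
\end{proof}

\subsubsection{Several axes and nonzero curvature}

\begin{proposition}\label{prop:several}
Suppose that $r\ge2$ and that $\Ric$ does not vanish identically on $\U$. Then
$\U=M$, a constant multiple of $g$ is locally isometric to some $G_\tau$, the
order $m$ is even, and $F$ is locally a constant multiple of $\Phi^{m/2}$.
\end{proposition}

\begin{proof}
Put $\lambda=-\frac12\Scal$, a smooth nonnegative function on $M$. The open set
$\V=\U\cap\{\lambda>0\}$ is nonempty. By \eqref{eq:axes}, on $\V$ the kernel of
$\Ric$ is a plane that contains all the $\nu_j$. So locally on $\V$,
\[
 \Ric=-2\lambda\,E^\flat\otimes E^\flat
\]
for a smooth unit vector field $E$ orthogonal to all the $\nu_j$. Put
$k_j=-\ip{A_j}{E}$.

\medskip\noindent\emph{Step 1: local equations on $\V$.}
Equation \eqref{eq:axes} gives $\nabla_E\nu_j=0$ and
$E(\log|\mu|)=\sum_jm_jk_j$. Differentiating $\ip{E}{\nu_j}=0$, we get
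\begin{equation}\label{eq:nablaE}
 \ip{\nabla_wE}{\nu_j}=k_j\ip{\nu_j}{w}.
\end{equation}
Any two of the $\nu_j$ form a basis of $E^\perp$. Hence
\begin{equation}\label{eq:divE}
 \nabla_EE=0,\qquad \dv E=k_i+k_j\quad\text{for all }i\ne j .
\end{equation}
Differentiating the second identity in \eqref{eq:axes} gives
\[
 \nabla^2_{w,w'}\nu_j=\ip{\nu_j}{w}\ip{A_j}{w'}A_j+\ip{\nu_j}{w'}\nabla_wA_j ,
\]
and so $R(E,\nu_j)\nu_j=\nabla_EA_j+k_jA_j$. On the other hand,
\eqref{eq:Schouten} with $W=0$ gives $R(E,\nu_j)\nu_j=-\lambda E$. We separate
the components along $E$ and orthogonal to $E$. With $A_j^\perp=A_j+k_jE$, the
result is
\begin{equation}\label{eq:riccati}
 Ek_j=\lambda-k_j^2,\qquad \nabla_EA_j^\perp=-k_jA_j^\perp .
\end{equation}
Finally, the contracted Bianchi identity $\dv\Ric=\frac12d\Scal$ reads
$d\lambda=2(E\lambda+\lambda\dv E)E^\flat$. Equivalently,
\begin{equation}\label{eq:bianchi}
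 d\lambda=-2\lambda\,(\dv E)\,E^\flat .
\end{equation}

\medskip\noindent\emph{Step 2: the geodesics tangent to $E$ stay in $\V$.}
Let $x\in\V$, and let $\gamma:\R\to M$ be the geodesic with $\gamma(0)=x$ and
$\dot\gamma(0)=E$. Let $I$ be the component of $\gamma^{-1}(\V)$ containing $0$.
Continue $E$, $\nu_j$ and $\mu$ along $\gamma|_I$. By \eqref{eq:divE} we have
$\dot\gamma=E$ on $I$. Put
\[
 J_j(t)=\exp\int_0^tk_j(\gamma(s))\,ds .
\]
By \eqref{eq:riccati}, $J_j''=(\lambda\circ\gamma)J_j$ on $I$. This linear
equation extends $J_j$ smoothly to $\R$. By Step 1, for $t\in I$ and $i\ne j$,
\begin{equation}\label{eq:along}
 \lambda(\gamma(t))\,J_i(t)^2J_j(t)^2=\lambda(x),\qquad
 u_{\gamma(t)}=\Big(\prod_jJ_j(t)^{m_j}\Big)\,\Pi_tu_x ,
\end{equation}
where $\Pi_t$ is parallel transport along $\gamma$.

If $I$ had a finite endpoint $T$, both identities would hold at $T$ by
continuity. The first shows that $\lambda(\gamma(T))>0$ and that $J_j(T)\ne0$
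for all $j$. The second then shows that $u$ has $r$ axes at $\gamma(T)$. So
$\gamma(T)\in\V$, a contradiction. Hence $I=\R$.

\medskip\noindent\emph{Step 3: $r=2$, $m_1=m_2$ and $k_1=-k_2=\pm\sqrt\lambda$.}
Fix $i\ne j$ and work along $\gamma$. Put $y=\sqrt{J_iJ_j}$ and $\rho=k_i-k_j$.
By \eqref{eq:divE}, $y$ does not depend on the pair $i,j$. By
\eqref{eq:riccati} and \eqref{eq:along},
\[
 \rho=\frac{\rho(0)}{y^2},\qquad \lambda=\frac{\lambda(x)}{y^4},\qquad
 y''=\Big(\lambda-\frac{\rho^2}{4}\Big)y=\frac{c}{y^3},
\]
where $c=\lambda(x)-\rho(0)^2/4$. The last equation implies $(y^2)'''=0$. So
$y^2$ is a positive polynomial on $\R$ of degree $0$ or $2$.

Suppose the degree is $2$. Then $\rho$ is integrable, so
$\log(J_i/J_j)=\int_0^t\rho$ is bounded, and both $J_i$ and $J_j$ are comparable
to $y$. This applies to every pair. Hence all the $J_j$ tend to infinity, and
$u$ is unbounded by \eqref{eq:along}. This is impossible on a compact manifold.

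Therefore $y\equiv1$ and $c=0$. This means that $k_i=-k_j$ and
$k_i^2=\lambda>0$ for all $i\ne j$, which forces $r=2$. Along $\gamma$, the
functions $\lambda,k_1,k_2$ are constant, and
$\prod_jJ_j^{m_j}=e^{(m_1-m_2)k_1t}$. Since $u$ is bounded, $m_1=m_2$, and $u$
is parallel along $\gamma$. As $x\in\V$ was arbitrary, $\dv E=0$ on $\V$. By
\eqref{eq:bianchi}, $\lambda$ is locally constant on $\V$.

\medskip\noindent\emph{Step 4: $\V=M$.}
At every point in the closure of $\gamma(\R)$, the tensor $u$ is isometric to
$u_x$. So this closure is a compact subset of $\U$. The function $\max_j|A_j|$
is well defined and continuous on $\U$, and hence bounded along $\gamma$. But
\eqref{eq:riccati} gives $|A_j^\perp(\gamma(t))|=e^{-k_jt}|A_j^\perp(x)|$ with
$k_j\ne0$. Therefore $A_j^\perp=0$ on $\V$, and \eqref{eq:axes} becomes
\begin{equation}\label{eq:final}
 \nabla_w\nu_j=-k_j\ip{\nu_j}{w}E,\qquad
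 \nabla\log|\mu|=m_1(k_1+k_2)E=0 .
\end{equation}
In particular $\ip{\nu_1}{\nu_2}$ and $\mu$ are locally constant.

On a connected component of $\V$, the function $\lambda$ is thus a positive
constant, and $u$ is everywhere isometric, up to sign, to one fixed tensor. Both
properties pass to the closure of the component, which therefore lies in $\V$.
The component is open and closed, so $\V=M$.

\medskip\noindent\emph{Step 5: identification of the metric.}
Rescale $g$ so that $\lambda=1$, and label the axes so that $k_1=1$ and
$k_2=-1$. Locally choose unit vector fields $Y_+\perp\nu_1$ and $Y_-\perp\nu_2$
in $E^\perp$, with signs such that $\tau=\ip{Y_+}{Y_-}\ge0$. They are linear
combinations of $\nu_1,\nu_2$ with constant coefficients. Also
$\tau=|\ip{\nu_1}{\nu_2}|$ is a constant in $[0,1)$.

By \eqref{eq:nablaE}, $\nabla_{Y_\pm}E=\mp Y_\pm$. By \eqref{eq:final}, the
covariant derivatives of $Y_\pm$ are multiples of $E$. For
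$Y\in\{Y_+,Y_-\}$ they are therefore determined by
$\ip{\nabla_wY}{E}=-\ip{Y}{\nabla_wE}$. This gives \eqref{eq:connection}, and
hence \eqref{eq:brackets}. A frame with constant structure coefficients is
locally diffeomorphic to the corresponding left-invariant frame of a Lie group.
Since the Gram matrices agree, $M$ is locally isometric to $G_\tau$. Finally,
$\ip{\nu_1}{v}\ip{\nu_2}{v}$ is a nonzero constant multiple of $\Phi(v)$, and
$m_1=m_2=m/2$. So $F$ is locally a constant multiple of $\Phi^{m/2}$.
\end{proof}

\subsubsection{End of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
Lemmas~\ref{lem:one} and \ref{lem:flatcase} and Proposition~\ref{prop:several}
cover all nonzero trace-free conformal Killing tensors $u$ of positive order.
Those of order zero are constants.

Suppose that (b) fails. Then Proposition~\ref{prop:several} never applies, so
every such $u$ is parallel. If $f$ is a Killing tensor, then $f_0$ is parallel,
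and $f-f_0=|v|^2f'$ with $f'$ Killing of lower order. By induction $f$ is
parallel. So (a) holds.

Suppose that (b) holds. By Lemma~\ref{lem:model}, $\Phi^2$ is a globally
defined Killing tensor that is not parallel, so (a) fails. The curvature
operator is invertible, so $M$ is not flat and has no local parallel unit vector
field. Hence Proposition~\ref{prop:several} applies to every $u$ as above. It
shows that $u=F_0$, where $F$ is a globally defined Killing tensor that is
locally a constant multiple of a power of $\Phi$. If $f$ is a Killing tensor,
apply this to $f_0$, taking $F=0$ if $f_0=0$. Then $f-F=|v|^2f'$ with $f'$
Killing of lower order, and the description of the Killing tensors follows by
induction. Conversely, the tensors listed in the theorem are Killing,
respectively conformal Killing, because $g$ and $\Phi$ are Killing.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threefolds}]
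(a) The condition $\Ric<0$ is $C^2$-open. Every closed three-manifold carries
such a metric, by Gao and Yau \cite{GY}. By a theorem of Lohkamp \cite{Lohkamp},
on a closed manifold of dimension at least three the metrics with $\Ric<0$ are
$C^0$-dense in the space of all metrics.

(b) In both cases of Theorem~\ref{thm:rigidity}, a trace-free conformal Killing
tensor $u$ of order $m\ge1$ is the trace-free part of a Killing tensor $F$ on
$M$. If there is a dense orbit, then $F$ is constant on the unit sphere bundle.
So $F$ is a constant multiple of a power of $|v|^2$, and $u=0$.
\end{proof}

\appendix

\section{Background material}\label{app}

\subsection{Multipoles}

Part (a) below is the classical Maxwell--Sylvester representation
\cite{Sylvester}.

\begin{lemma}\label{lem:multipole}
Consider real trace-free symmetric tensors $u$ of order $m\ge1$ on Euclidean
$\R^3$.
\begin{enumerate}[(a)]
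\item If $u\ne0$, there is a unique polynomial $F$ of the form \eqref{eq:F} with
$F_0=u$. Its axes and their multiplicities $m_j$ are determined by $u$.
\item For each $r\ge1$ there is a real polynomial $D$ in the components of $u$
such that $D(u)\ne0$ if and only if $u$ is nonzero and has at least $r$ axes.
\item In a smooth family of nonzero tensors with a constant number of axes, the
$m_j$ are locally constant, and $\mu,\nu_j$ can locally be chosen smooth.
\end{enumerate}
\end{lemma}

\begin{proof}
Parametrize the null vectors by $v(s,t)=(s^2-t^2,\,i(s^2+t^2),\,2st)$, and put
$f(s,t)=u(v(s,t))$. This is a binary form of degree $2m$, nonzero if $u\ne0$.

(a) If $\nu$ is a real unit vector and $e_1,e_2$ is an orthonormal basis of
$\nu^\perp$, then $\ip{\nu}{v(s,t)}$ has two simple roots, namely the null lines
$\C(e_1\pm ie_2)$. Each pair of conjugate null lines arises in this way from
exactly one real line $\R\nu$. Since $u$ is real, the roots of $f$ come in such
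pairs, with equal multiplicities. So $u$ agrees on null vectors with a unique
product \eqref{eq:F}, where $\mu\in\C\setminus\{0\}$. Conjugation shows that
$\mu$ is real.

(b) If $u$ has exactly $k$ axes, then $f$ has $2k$ distinct roots, and the
greatest common divisor of $\partial_sf$ and $\partial_tf$ has degree $2m-2k$.
This degree is the dimension of the kernel of the linear map
$(p,q)\mapsto p\,\partial_sf+q\,\partial_tf$ on pairs of binary forms of degree
$2m-2$. So that map has rank $2m-2+2k$, while it has rank $0$ if $u=0$. Let $D$
be the sum of the squared moduli of its minors of size $2m-2+2r$.

(c) Choose an affine coordinate $z$ in which all roots of $f$ are finite at a
given parameter, and surround them by small disjoint circles. At nearby
parameters, the total multiplicity $m_j$ inside each circle is unchanged. Since
the number of distinct roots is constant, each circle contains a single root.
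This root equals $(2\pi im_j)^{-1}\oint zf'(z)f(z)^{-1}dz$, so it is smooth.
Hence the $\nu_j$ can be chosen smooth. Evaluating at a null vector that is not
a root shows that $\mu$ is smooth.
\end{proof}

\subsection{Killing tensors of flat space}

\begin{lemma}\label{lem:flat}
Let $F$ be a Killing tensor of order $m$ on an open subset of Euclidean space.
Then $(\xi\cdot\partial_x)^{m+1}F=0$ for every constant vector $\xi$.
\end{lemma}

\begin{proof}
Here $X=v\cdot\partial_x$. Put $a=\xi\cdot\partial_v$ and
$b=\xi\cdot\partial_x$. Then $[X,a]=-b$, and $b$ commutes with $X$ and $a$. From
$XF=0$ we get $Xa^kF=-k\,b\,a^{k-1}F$, and by iteration
$X^ka^kF=(-1)^kk!\,b^kF$. Since $F$ has degree $m$ in $v$, the left side
vanishes for $k=m+1$.
\end{proof}

\end{document}
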